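\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\J{\mathcal J}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\L{\mathcal L}
\def\X{\mathcal X}

\title{Worst-Case Extreme Value-at-Risk:\\ An Explicit Formula and Its Exact Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuen, Stoev and Cooley asked how large or small the extreme Value-at-Risk of a heavy-tailed portfolio can be when only some extremal coefficients are known. Their explicit answers require equal weights and a single coefficient. We treat arbitrary weights and arbitrary families of coefficients. Given lower bounds on the coefficients, we bound the worst case by an explicit convex program of polynomial size. The program is exact for all data if and only if the family of constrained subsets is strongly unimodular. Hierarchies of sectors, cross-classifications and bipartite graphs all have this property. The proof rests on a Fr\'echet-type theorem: these are precisely the families whose partial maxima can be made stochastically largest by one coupling, whatever the marginals. For every other family, the program still gives the guaranteed diversification benefit up to a dimension-free factor, and some constant loss is unavoidable in polynomial time unless P$=$NP. We also resolve the open problem of closed forms for unbalanced portfolios under one $d$-variate constraint. The upper bound has a closed form in two scalar parameters. The lower bound is NP-hard to compute, but it has a fully polynomial approximation scheme.
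\end{abstract}

\section{Introduction}

Regulatory capital is commonly based on a high quantile of an aggregate loss $S=w_1X_1+\cdots+w_dX_d$, namely the Value-at-Risk
\[
{\rm VaR}_q(S):=\inf\{x:\P(S\le x)\ge q\}.
\]
When the losses are heavy-tailed and $q$ is close to one, the effect of their dependence is summarized by the \emph{extreme VaR} \cite{BFG,ELW,MR},
\begin{equation}\label{e:xvar}
\X_w:=\lim_{q\nearrow1}\frac{{\rm VaR}_q(S)}{{\rm VaR}_q(X_1)}.
\end{equation}
This limit depends on a spectral measure, which is rarely known in high dimensions.

Yuen, Stoev and Cooley \cite{YSC} proposed to bound $\X_w$ over all spectral measures with given extremal coefficients. They showed that the optimal measures can be taken finitely supported. For equal weights (\emph{balanced} portfolios), they reduced the lower bound to a linear program of exponential size, and found both bounds in closed form under a single $d$-variate coefficient. They left open the computation of the bounds beyond about ten assets, and singled out closed forms for unequal weights as a particularly important open problem. The upper bound is the one that governs capital, and it is the less understood of the two. The present paper addresses both problems.

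Our route passes through a Fr\'echet problem. Lai and Robbins \cite{LR} showed that any marginals admit a coupling whose maximum is stochastically largest; see \cite{An,LSW} for recent work on a single maximum or order statistic. Maxima over overlapping subsets appear in Lux and Papapantoleon \cite{LP}, who derive VaR bounds from their laws by a reduction argument. We know of no earlier characterization of the families of subsets whose maxima can be maximized simultaneously. Convex programs for the expected optimum of a problem with given marginals go back to Meilijson and N\'adas \cite{MN} and to Natarajan, Song and Teo \cite{NST}, and our formula is in that tradition. On the computational side, it is NP-complete to decide whether a matrix of tail dependence coefficients is valid \cite{JNS}. Our hardness results hold for constraints that are known to be valid.

\subsection{Notation and preliminaries}

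$\bullet$ \emph{Regular variation.} Let $D=\{1,\dots,d\}$. The losses are non-negative and jointly regularly varying, with equal marginal scales and a fixed index $\xi\in(0,1)$, so that their tails decay with exponent $1/\xi$. The spectral measure of $(X_j^{1/\xi})_{j\in D}$ belongs to the set $\mathcal H$ of measures $H$ on the unit simplex $\mathbb S_+$ with $\int u_j\,H(du)=1$ for all $j$. Every $H\in\mathcal H$ arises in this way.

\medskip
$\bullet$ \emph{Extreme VaR formula.} The weights $w_j$ are positive. Put $w(K)=\sum_{j\in K}w_j$ and $W=w(D)$. By \cite[Section 1.1]{YSC},
\begin{equation}\label{e:rho}
\X_w(H)=\rho_w(H)^\xi,\qquad \rho_w(H)=\int b(u)\,H(du),\qquad b(u)=\Big(\sum_j w_ju_j^\xi\Big)^{1/\xi}.
\end{equation}
The Hoeffding--Fr\'echet bounds are $(\sum_jw_j^{1/\xi})^\xi\le\X_w\le W$. We call $W-\X_w$ the \emph{diversification benefit}.

\medskip
$\bullet$ \emph{Extremal coefficients.} For $J\subseteq D$, let
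\[
\vartheta_H(J)=\lim_{x\to\infty}\frac{\P(\max_{j\in J}X_j>x)}{\P(X_1>x)}=\int\max_{j\in J}u_j\,H(du).
\]
For non-empty $J$ this ranges from $1$ under complete dependence to $|J|$ under asymptotic independence.

\subsection{Summary of our contributions}

$\bullet$ \emph{A simultaneous coupling theorem.} The maxima over all sets of a family $\J$ can be made stochastically largest at once, for every choice of marginals, exactly when $\J$ is strongly unimodular (Theorem \ref{t:coupling}).

$\bullet$ \emph{A formula for the worst case.} Under constraints $\vartheta_H(J)\ge c_J$, extreme VaR is at most the value $\V$ of an explicit convex program. This bound is sharp for all data exactly when $\J$ is strongly unimodular (Theorem \ref{t:formula}). For every $\J$, it gives the guaranteed diversification benefit up to a factor depending only on $\xi$ (Theorem \ref{t:general}).

$\bullet$ \emph{Unbalanced portfolios.} For one $d$-variate coefficient and any weights, the upper bound has a closed form (Theorem \ref{t:closed}). The lower bound has no efficiently computable exact formula unless P$=$NP (Theorem \ref{t:lower}).

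$\bullet$ \emph{Computation and its limits.} Under equality constraints on a hierarchy or a forest, both bounds have fully polynomial approximation schemes (Theorem \ref{t:width}). Under general bivariate constraints, it is NP-hard to improve on the approximation ratio of the Hoeffding--Fr\'echet bounds by any power of $d$ (Theorem \ref{t:hard}).

\medskip
Section \ref{s:connection} states the problems and recalls the combinatorial tools. Section \ref{s:main} contains the results, and Section \ref{s:appl} applies them to sector models and to Expected Shortfall at a finite level. The longer proofs are in Appendix \ref{s:proofs}.

\section{A Connection to Fr\'echet Problems and Unimodular Families}\label{s:connection}

\subsection{Problem formulation}

Let $\J$ be a family of subsets of $D$, each with at least two elements, and let $1\le c_J\le|J|$. Our main object is
\begin{equation}\label{e:U}
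\U(c):=\max\{\X_w(H):H\in\mathcal H,\ \vartheta_H(J)\ge c_J\text{ for all }J\in\J\}.
\end{equation}
We write $\U^=(c)$ and $\L^=(c)$ for the maximum and minimum of $\X_w$ under the equalities $\vartheta_H(J)=c_J$, when these are feasible. They are the bounds of \cite{YSC}, expressed on the scale of VaR. All three extrema are attained, because $\mathcal H$ is weakly compact. Clearly $\U^=\le\U$.

Problem \eqref{e:U} is always feasible, so the numbers $c_J$ need not satisfy any consistency relations. They may, for example, be simultaneous lower confidence bounds.

A \emph{generator} is a non-negative random vector $U=(U_j)_{j\in D}$ with $\E U_j=1$ for all $j$ \cite{Fa}. It generates the unique $H\in\mathcal H$ such that $\int h\,dH=\E h(U)$ for all measurable $1$-homogeneous $h\ge0$. In particular, $\vartheta_H(J)=\E\max_{j\in J}U_j$. A spectral measure has many generators, and this freedom can be used to remove the power $1/\xi$ from \eqref{e:rho}.

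\begin{lem}\label{l:gen}
For every $H\in\mathcal H$,
\[
\X_w(H)=\max\Big\{\sum_jw_j\,\E U_j^\xi:\ U\text{ generates }H\Big\}.
\]
The maximum is attained by a generator with $U_j\le(W/w_j)^{1/\xi}$.
\end{lem}

\begin{proof}
By Jensen's inequality, $\sum_jw_j\E U_j^\xi=\E\,b(U)^\xi\le\rho_w(H)^\xi$. Let $Y$ have the law $b\,dH/\rho_w(H)$, and put $U=\rho_w(H)Y/b(Y)$. Then $U$ generates $H$ and $b(U)=\rho_w(H)$, so equality holds. Also $w_jU_j^\xi\le\rho_w(H)^\xi\le W$.
\end{proof}

In information theory this is a form of Sibson's identity \cite{Si}. It gives
\begin{equation}\label{e:lin}
\U(c)=\max\Big\{\sum_jw_j\E U_j^\xi:\ U\text{ a generator},\ \E\max_{j\in J}U_j\ge c_J\text{ for all }J\in\J\Big\}.
\end{equation}
The objective now involves only the \emph{marginal} laws of $U$. The dependence enters only through the constraints, where we want all the partial maxima to be large.

\begin{rem}\label{r:disjoint}
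If the sets of $\J$ are disjoint, then $\U^==\U$. Indeed, if a constraint in \eqref{e:lin} is slack, replace $(U_j)_{j\in J}$ by $(1,\dots,1)$ on an independent event of suitable probability. This makes the constraint tight and leaves the others unchanged. It does not decrease the objective, since $\E U_j^\xi\le1$.
\end{rem}

\subsection{Strongly unimodular families}

The \emph{incidence graph} of $\J$ is the bipartite graph that joins an asset $i$ to a set $J\in\J$ when $i\in J$. An \emph{odd cycle} is a cycle in this graph whose length is $2$ modulo $4$. It thus consists of distinct assets $i_1,\dots,i_k$ and distinct sets $J_1,\dots,J_k$, with $k\ge3$ odd and $i_r,i_{r+1}\in J_r$, where $i_{k+1}=i_1$. A \emph{chord} is any further edge between two vertices of the cycle.

\begin{defn}
The family $\J$, or its incidence graph, is \emph{strongly unimodular} if every odd cycle has at least two chords.
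\end{defn}

This notion is due to Conforti and Rao \cite{CR}, who showed that it can be tested in polynomial time. Such graphs are also called strongly balanced, a term unrelated to balanced portfolios. Here are three examples.

\begin{itemize}
\item \emph{Hierarchies}, in which any two sets are nested or disjoint. If $J_r$ is a smallest set on a cycle, then both neighbouring sets contain it, which produces two chords.
\item \emph{Cross-classifications}, that is, unions of two partitions of $D$, such as sectors and regions. The sets on a cycle alternate between the partitions, so there is no odd cycle.
\item \emph{Pairs forming a bipartite graph}, such as a tree, a square grid, or all pairs between two markets. Again there is no odd cycle.
\end{itemize}

We use two classical results; see also the survey \cite{CCV}. A $0/1$ matrix is \emph{balanced} if it has no square submatrix of odd order with exactly two ones in every row and column.

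\begin{prop}[Berge \cite{Be}]\label{p:berge}
If $B$ is balanced, all vertices of $\{z\ge0:Bz=\mathbf 1\}$ are integral.
\end{prop}

A \emph{1-join} of a graph is a partition of its vertices into $V_1,V_2$, each of size at least two, together with non-empty sets $A_1\subseteq V_1$ and $A_2\subseteq V_2$, such that the edges between $V_1$ and $V_2$ are exactly all the pairs in $A_1\times A_2$.

\begin{prop}[Conforti and Rao \cite{CR}]\label{p:CR}
A strongly unimodular bipartite graph that contains an odd cycle has a 1-join.
\end{prop}

\subsection{Lorenz curves}

For a random variable $Y\ge0$ with mean one, let
\begin{equation}\label{e:lorenz}
L_Y(p)=\inf_{\tau\ge0}\{p\tau+\E(Y-\tau)_+\},\qquad 0\le p\le1.
\end{equation}
This is the integral over $(0,p)$ of the decreasing quantile function of $Y$. It is concave, and $\E[Y;A]\le L_Y(\P(A))$ for every event $A$. Moreover, $L_Y\ge L_{Y'}$ if and only if $Y$ dominates $Y'$ in the convex order \cite[Section 3.A]{SS}.

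Let $P\subset[0,1]^2$ be a finite set with no point of the form $(0,t)$, $t>0$. Let $L_P$ be the least concave function lying above $P\cup\{(0,0),(1,1)\}$, and let $(0,0)=(p_0,t_0),\dots,(p_n,t_n)=(1,1)$ be the vertices of its graph. Define
\begin{equation}\label{e:Phi}
\Phi(P):=\sum_{\ell=1}^n(t_\ell-t_{\ell-1})^\xi\,(p_\ell-p_{\ell-1})^{1-\xi}.
\end{equation}
If $T$ is uniform on $(0,1)$, then $Y=L_P'(T)$ has mean one, $L_Y=L_P$ and $\E Y^\xi=\Phi(P)$. Since $y^\xi$ is concave, the convex order gives
\begin{equation}\label{e:Phimax}
\Phi(P)=\max\{\E Y^\xi:\ Y\ge0,\ \E Y=1,\ L_Y(p)\ge t\text{ for all }(p,t)\in P\}.
\end{equation}

\section{Main results}\label{s:main}

\subsection{Simultaneously maximal couplings}

Any real random variables $Y_1,\dots,Y_d$ satisfy
\begin{equation}\label{e:frechet}
\P\Big(\max_{j\in J}Y_j>x\Big)\le\min\Big\{1,\sum_{j\in J}\P(Y_j>x)\Big\}.
\end{equation}
For a single set $J$, the coupling of \cite{LR} attains this bound at every $x$. The next theorem determines when all the sets of a family can be handled together.

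\begin{thm}[simultaneous coupling]\label{t:coupling}
The following are equivalent.

{\rm (i)} Any $d$ probability laws on $\mathbb R$ have a coupling for which \eqref{e:frechet} is an equality for all $J\in\J$ and all $x\in\mathbb R$.

{\rm (ii)} The family $\J$ is strongly unimodular.
\end{thm}

The proof is in Appendix \ref{a:coupling}. A simple obstruction is $\{\{1,2\},\{2,3\},\{1,2,3\}\}$. Its incidence matrix is totally unimodular, but it has an odd cycle with one chord. Total unimodularity is therefore not enough.

\subsection{An explicit formula for the worst case}

For each $J\in\J$ and $j\in J$, introduce variables $p_{Jj},t_{Jj}\in[0,1]$, with $t_{Jj}=0$ whenever $p_{Jj}=0$. One may think of $p_{Jj}$ as the probability that asset $j$ is the largest in $J$, and of $t_{Jj}$ as its contribution to $\vartheta(J)$. Define
\begin{equation}\label{e:V}
\begin{split}
\V(c):=\sup_{p,t}\quad&\sum_{j=1}^dw_j\,\Phi\big(\{(p_{Jj},t_{Jj}):J\ni j\}\big)\\
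\text{subject to:}\quad&\sum_{j\in J}p_{Jj}=1,\quad\sum_{j\in J}t_{Jj}=c_J,\qquad J\in\J.
\end{split}
\end{equation}

\begin{thm}[worst-case formula]\label{t:formula}
Fix $\xi\in(0,1)$ and a family $\J$.

{\rm (i)} Problem \eqref{e:V} maximizes a concave function over a convex set, and $\U(c)\le\V(c)$ for all $w$ and $c$.

{\rm (ii)} The equality $\U(c)=\V(c)$ holds for all $w$ and $c$ if and only if $\J$ is strongly unimodular.
\end{thm}

\begin{proof}
The feasible set is clearly convex. By \eqref{e:lorenz}, $L_Y(p)$ is an infimum of functions that are affine in $p$ and the law of $Y$. It is therefore jointly concave in these two arguments. Mixing the maximizers in \eqref{e:Phimax} for two configurations of points now shows that $\Phi$ is concave.

Let $U$ attain \eqref{e:lin}, and let $\sigma_J\in J$ be the first index at which $\max_{j\in J}U_j$ is attained. Put
\[
p_{Jj}=\P(\sigma_J=j),\qquad t_{Jj}=\frac{c_J}{\E\max_{i\in J}U_i}\,\E[U_j;\sigma_J=j].
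\]
These are feasible for \eqref{e:V}, and $t_{Jj}\le L_{U_j}(p_{Jj})$. By \eqref{e:Phimax}, $\E U_j^\xi$ is at most the $j$-th value of $\Phi$. This proves (i).

Conversely, let $(p,t)$ be feasible, and let $\Phi_j$ be the $j$-th value of $\Phi$. Choose the law of $U_j$ to attain \eqref{e:Phimax}, so that $\E U_j^\xi=\Phi_j$. Set
\[
m(J):=\int_0^\infty\min\Big\{1,\sum_{j\in J}\P(U_j>x)\Big\}\,dx.
\]
For $J\in\J$, let $\tau\ge0$ be the first point at which the inner sum is at most one. By \eqref{e:lorenz},
\begin{equation}\label{e:m}
m(J)=\sum_{j\in J}\big\{p_{Jj}\tau+\E(U_j-\tau)_+\big\}\ge\sum_{j\in J}L_{U_j}(p_{Jj})\ge c_J.
\end{equation}
If $\J$ is strongly unimodular, Theorem \ref{t:coupling} couples the $U_j$ so that $\E\max_{j\in J}U_j=m(J)$ for every $J\in\J$. Hence $\U(c)\ge\sum_jw_j\Phi_j$, and so $\U=\V$. The necessity in (ii) is proved in Appendix \ref{a:necessity}.
\end{proof}

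Program \eqref{e:V} has $2\sum_J|J|$ variables, and its objective is evaluated by computing $d$ planar convex hulls. The ellipsoid method \cite{GLS} therefore finds $\V$ to accuracy $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$. In the strongly unimodular case, the proof also describes a worst-case model: an asset that belongs to $n$ sets has a generator component with at most $n+1$ values.

For other families, including the family of all pairs, the loss in \eqref{e:V} is controlled uniformly in the dimension.

\begin{thm}[arbitrary families]\label{t:general}
For all $d$, $\J$, $w$ and $c$,
\begin{equation}\label{e:half}
\U(c)\le\V(c)\le\U\big((\mathbf 1+c)/2\big)
\end{equation}
and
\begin{equation}\label{e:const}
W-\V(c)\le W-\U(c)\le\frac{200}{\xi(1-\xi)}\,\big(W-\V(c)\big).
\end{equation}
\end{thm}

By \eqref{e:half}, the formula costs no more than halving each excess $c_J-1$. The constant in \eqref{e:const} has not been optimized; what matters is that it does not depend on $d$, $\J$, $w$ or $c$. The proof, in Appendix \ref{a:general}, compares maximal dependence with independence, an idea familiar from the correlation gap of \cite{ADSY}.

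\subsection{Solutions for unbalanced portfolios}

We now take $\J=\{D\}$ and $c_D=\vartheta\in(1,d)$, which is the setting of the open problem in \cite[Section 5]{YSC}. At $\vartheta=1$ and $\vartheta=d$, extreme VaR equals the upper and the lower Hoeffding--Fr\'echet bound, respectively. Put
\[
\nu=\frac{\xi}{1-\xi},\qquad v_j=w_j^{1/(1-\xi)},\qquad g(\eta)=(\eta-1)^{-\nu}-\eta^{-\nu}.
\]
The function $g$ is a decreasing bijection from $(1,\infty)$ onto $(0,\infty)$.

\begin{thm}[upper bound]\label{t:closed}
For arbitrary weights,
\begin{equation}\label{e:closed}
\U^==\U=\min_{\gamma,\zeta>0}\Big(\sum_{j=1}^d\eta_j-\vartheta\Big)^\xi\Big(\gamma+\sum_{j=1}^dv_j\eta_j^{-\nu}\Big)^{1-\xi},
\qquad \eta_j:=\max\{\zeta w_j,\ g^{-1}(\gamma/v_j)\}.
\end{equation}
\end{thm}

Only two scalars remain to be determined, whatever the dimension, and every choice of them gives a valid bound. For $\xi=1/2$ one has $g^{-1}(z)=(1+\sqrt{1+4/z})/2$. For unit weights, all the $\eta_j$ are equal, and H\"older's inequality reduces \eqref{e:closed} to $\vartheta^\xi+(d-1)^{1-\xi}(d-\vartheta)^\xi$. This is the formula of \cite{YSC}, which is also a Fano-type inequality of the kind studied in \cite{SV}.

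For the lower bound, we first note that the Tawn--Molchanov models \cite{ST,StS} remain optimal for all weights. The argument uses the same reverse Minkowski inequality as the equal-weight case in \cite{YSC}.

\begin{lem}\label{l:TM}
For any $\J$ and feasible $c$, the value $(\L^=)^{1/\xi}$ is the minimum of $\sum_K\beta_Kw(K)^{1/\xi}$ over all $\beta_K\ge0$, $\emptyset\ne K\subseteq D$, such that
\[
\sum_{K\ni j}\beta_K=1\quad(j\in D),\qquad\sum_{K\cap J\neq\emptyset}\beta_K=c_J\quad(J\in\J).
\]
\end{lem}

\begin{proof}
Given $H$, let $\beta_K$ be the $H$-integral of the length of $\{x>0:\{j:u_j>x\}=K\}$. Then $\vartheta_H(J)=\sum_{K\cap J\ne\emptyset}\beta_K$ for all $J$. The function $b$ is concave and $1$-homogeneous, hence superadditive. Applying this to $u=\int_0^\infty\mathbf 1_{\{j:u_j>x\}}\,dx$ gives $\rho_w(H)\ge\sum_K\beta_Kw(K)^{1/\xi}$. Conversely, for any feasible $\beta$, the measure
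\begin{equation}\label{e:Hbeta}
H_\beta=\sum_K|K|\,\beta_K\,\delta_{\mathbf 1_K/|K|}
\end{equation}
satisfies the constraints and attains equality.
\end{proof}

In all statements about complexity, $\xi$ is a fixed rational number.

\begin{thm}[lower bound]\label{t:lower}
Let $\J=\{D\}$ and $c_D=\vartheta$.

{\rm (i)} For arbitrary weights, $\vartheta^{\xi-1}W\le\L^=\le\vartheta^{\xi-1}W+\vartheta^\xi\max_jw_j$.

{\rm (ii)} Unless {\rm P}$=${\rm NP}, no algorithm computes $\L^=$ with relative error $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$, even for $\vartheta=2$.
\end{thm}

Thus the lower bound has a simple asymptotic form when $\vartheta\max_jw_j$ is small compared with $W$, but no exact formula for it can be evaluated efficiently unless P$=$NP. Part (ii) is a reduction from {\sc Partition}; related reductions for mixability appear in \cite{Ha}. Theorems \ref{t:closed} and \ref{t:lower} are proved in Appendix \ref{a:closed}.

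\subsection{Computation and its limits}

A \emph{decomposition} is a binary tree of subsets of $D$ whose root is $D$, whose leaves are the singletons, and in which every other node is the disjoint union of its two children. For a node $A$, put
\[
\partial A=\{J\cap A:\ J\in\J,\ J\not\subseteq A\}\setminus\{\emptyset\}.
\]
The \emph{width} of the decomposition is $\max_A|\partial A|$. A hierarchy has a decomposition of width one, obtained by refining it to a binary tree. So does a forest of pairs: attach the subtrees below each vertex to that vertex one at a time.

\begin{thm}[equality constraints]\label{t:width}
Fix $r$, and suppose that a decomposition of width at most $r$ is given. For feasible $c$, both $\L^=$ and $\U^=$ can be computed within a factor $1+\varepsilon$ by linear programs whose size is polynomial in the input size and $1/\varepsilon$.
\end{thm}

In particular this applies to $\J=\{D\}$, which complements Theorem \ref{t:lower}(ii). Some restriction on $\J$ is needed.

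\begin{thm}[hardness]\label{t:hard}
Let the weights equal one and let $\J$ consist of pairs. For every sufficiently small $\varepsilon>0$, it is NP-hard to approximate

{\rm (i)} $\U$ or $\U^=$ within a factor $d^{1-\xi-\varepsilon}$;

{\rm (ii)} $W-\U$ within a factor $\sqrt2-\varepsilon$;

{\rm (iii)} $\U^=$ within a factor $d^{1-2\xi-\varepsilon}$, when $\xi<1/2$ and $\J$ contains all pairs.

\noindent
This holds even if the constraints are promised to be feasible.
\end{thm}

The Hoeffding--Fr\'echet bounds differ by the factor $d^{1-\xi}$, so the exponent in (i) is optimal. Part (ii) shows that a constant loss as in \eqref{e:const} cannot be avoided. Both theorems are proved in Appendix \ref{a:comp}.

\begin{rem}
It is stated in \cite[Section 3.1]{YSC} that $\U^=$ is given by a convex program that can be solved in polynomial time. The feasible set there is defined by setting convex functions equal to constants, and it need not be convex. By Theorem \ref{t:hard}, no polynomial algorithm exists in general unless P$=$NP.
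\end{rem}

\section{Applications}\label{s:appl}

\subsection{Market and sectors}

Let the sectors $J_1,\dots,J_k$ partition $D$, and write $U_i(\vartheta)$ for the value of \eqref{e:closed} on sector $i$. Suppose first that only the sector coefficients $c_i$ are known. Program \eqref{e:V} then separates, and Remark \ref{r:disjoint} gives the sharp bound
\[
\U^==\sum_{i=1}^kU_i(c_i).
\]
No assumption is made here on the dependence between sectors.

The two-tier model of \cite[Section 4.2]{YSC} has a completely dependent market factor with share $\beta$, and independent sector components with coefficients $\vartheta_i$. Since $\rho_w$ is linear in $H$, the sharp upper bound in that model, for arbitrary weights, is
\[
\Big\{\beta W^{1/\xi}+(1-\beta)\sum_{i=1}^kU_i(\vartheta_i)^{1/\xi}\Big\}^\xi.
\]

Adding a market-wide coefficient to the sector coefficients produces a hierarchy, so \eqref{e:V} remains exact. As an illustration, take unit weights and $k\ge2$ sectors of size $n\ge2$, with $\vartheta(D)\ge c_0$ and $\vartheta(J_i)\ge c_1$. By symmetry and concavity, $p_{Jj}=1/|J|$ and $t_{Jj}=c_J/|J|$ are optimal. If
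\[
c_0\ge\frac{kc_1-c_0}{k-1}\ge\frac{n-c_1}{n-1},
\]
then both points lie on the concave majorant, and
\[
\U=c_0^\xi+(k-1)^{1-\xi}(kc_1-c_0)^\xi+(d-k)^{1-\xi}(d-kc_1)^\xi.
\]
For $k=n=10$, $\xi=1/2$, $c_0=40$ and $c_1=6$, this equals $79.7$. The market constraint alone gives $83.4$, and the sector constraints alone give $84.5$.

\subsection{Expected Shortfall at a finite level}

Theorem \ref{t:coupling} involves neither regular variation nor a limit in $q$. It therefore also yields sharp bounds from information on partial maxima of the kind considered in \cite{LP}. On a sufficiently rich probability space, Expected Shortfall is given by ${\rm ES}_q(S)=\max\{\E[S\mid A]:\P(A)=1-q\}$.

\begin{cor}
Let $\J$ be strongly unimodular, and let $q\in(0,1)$. Consider all vectors of non-negative integrable losses with given marginal survival functions $S_j$ such that $\P(\max_{j\in J}X_j>x)\ge G_J(x)$ for all $x$ and $J\in\J$. The supremum of ${\rm ES}_q(\sum_jw_jX_j)$ over this class equals the supremum of $\sum_jw_j\int_0^\infty S_j^1(x)\,dx$ over all survival functions $S_j^0,S_j^1$ with
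\[
qS_j^0+(1-q)S_j^1=S_j,\qquad
q\min\Big\{1,\sum_{j\in J}S_j^0\Big\}+(1-q)\min\Big\{1,\sum_{j\in J}S_j^1\Big\}\ge G_J.
\]
\end{cor}

\begin{proof}
Given the losses and an event $A$ attaining ${\rm ES}_q$, let $S_j^1$ and $S_j^0$ be the conditional survival functions on $A$ and on its complement. They are feasible by \eqref{e:frechet}. Conversely, given feasible functions, apply Theorem \ref{t:coupling} to $(S_j^1)$ on an event $A$ of probability $1-q$, and to $(S_j^0)$ on its complement. The resulting losses satisfy the constraints, and $\E[S\mid A]$ equals the objective.
\end{proof}

The optimization over $d$-variate laws is thereby reduced to a convex program in univariate functions.

\section{Summary and discussion}

A suitable choice of generator turns worst-case extreme VaR into a problem about marginal laws. The remaining question, whether all the constrained maxima can be large together, has a purely combinatorial answer. This gives a formula that is always valid, is exact precisely for strongly unimodular families, and always captures the diversification benefit up to a constant factor. Under a single coefficient, unequal weights affect the two bounds very differently: the upper bound keeps a closed form, while the lower bound becomes NP-hard.

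Several questions remain.
\begin{itemize}
\item The exact formula concerns lower bounds on the coefficients. For overlapping sets with equality constraints, we obtain a valid upper bound in general, and approximation schemes for bounded width. Strong unimodularity does not suffice there (Remark \ref{r:bip}), and we do not know the full class of tractable families.
\item The best constant in \eqref{e:const}, and the best constant attainable in polynomial time, are unknown.
\item We have treated $\xi$ as known, and have not studied the effect of estimating it.
\end{itemize}

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Proof of the coupling theorem}\label{a:coupling}

\begin{lem}\label{l:cross}
If $\J$ is strongly unimodular, then every odd cycle has two edges $(i,J)$ and $(i',J')$ such that both $(i,J')$ and $(i',J)$ are chords.
\end{lem}

\begin{proof}
The subgraph induced by the vertices of the cycle is strongly unimodular, so it has a 1-join by Proposition \ref{p:CR}. Since it is bipartite, one of $A_1,A_2$ consists of assets and the other of sets.

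Let $F$ be the graph formed by the edges of the cycle between $V_1$ and $V_2$. Their number is even and positive. If $F$ were a path with two edges, one of $V_1,V_2$ would be a single vertex. Hence $F$ is disconnected or contains a path with four edges. In the first case, choose two edges from different components. In the second, choose the first and the fourth edge of the path, and recall that the cycle has at least six edges.

In both cases we obtain disjoint edges $(i,J)$ and $(i',J')$ of $F$ such that neither $(i,J')$ nor $(i',J)$ lies on the cycle. These last two pairs are edges of the graph, by the definition of a 1-join.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coupling}]
Assume (ii), and let $S_j$ be the given survival functions.

\emph{Step 1: thresholds.} For $x\in\mathbb R$ and $\lambda\in[0,1]$, put
\[
\pi_j(x,\lambda)=(1-\lambda)S_j(x)+\lambda S_j(x-).
\]
The vectors $\pi(x,\lambda)\in[0,1]^d$ are totally ordered coordinatewise. For each $J\in\J$, the function $\sum_{j\in J}S_j$ decreases from $|J|\ge2$ to $0$. We can therefore choose $(\tau_J,\lambda_J)$ with $\sum_{j\in J}\pi_j(\tau_J,\lambda_J)=1$. Number the sets $J^1,\dots,J^m$ so that the corresponding vectors satisfy $\pi^1\le\cdots\le\pi^m$, and put $\pi^0=0$.

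Let $m_j$ be the largest $r$ with $j\in J^r$, or $0$ if there is none. Define a matrix $B$ with rows $r=1,\dots,m$ and columns $(j,\ell)$, $1\le\ell\le m_j$, by
\[
B_{r,(j,\ell)}=1\quad\text{if }j\in J^r\text{ and }\ell\le r,\qquad B_{r,(j,\ell)}=0\quad\text{otherwise}.
\]
The vector $z_{j\ell}=\pi_j^\ell-\pi_j^{\ell-1}$ is non-negative and satisfies $Bz=\mathbf 1$.

\emph{Step 2: $B$ is balanced.} Suppose not, and take a smallest forbidden submatrix. Its ones form a single cycle through $k$ rows and $k$ columns, with $k\ge3$ odd. Two columns of $B$ that belong to the same asset have nested supports. The supports within the submatrix are distinct two-element sets, so its columns belong to distinct assets. We thus obtain an odd cycle of $\J$.

Suppose that $(i,J^r)$ is an edge of this cycle and $(i,J^s)$ is a chord. Let $(i,\ell)$ be the column used for $i$. Its entry in row $r$ is one and its entry in row $s$ is zero, although $i\in J^s$. Hence $s<\ell\le r$. Applying this to the two edges in Lemma \ref{l:cross} shows that each of $J,J'$ strictly precedes the other, which is a contradiction.

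\emph{Step 3: the coupling.} The matrix $B$ has no zero column, so $\{z\ge0:Bz=\mathbf 1\}$ is a polytope contained in the unit cube. By Proposition \ref{p:berge}, $z=\E Z$ for a random $0/1$ vector $Z$ with $BZ=\mathbf 1$. Row $m_j$ shows that, for each $j$, at most one $Z_{j\ell}$ equals one.

Given $Z$, draw $T_j$ uniformly from $(\pi_j^{\ell-1},\pi_j^\ell)$ if $Z_{j\ell}=1$, and from $(\pi_j^{m_j},1)$ if there is no such $\ell$. Each $T_j$ is then uniform on $(0,1)$. By row $r$ of $BZ=\mathbf 1$, the events
\[
\{T_j<\pi_j^r\},\qquad j\in J^r,
\]
partition the sample space. Put $Y_j=\inf\{x:S_j(x)\le T_j\}$, so that $\{Y_j>x\}=\{T_j<S_j(x)\}$.

If $x\ge\tau_{J^r}$, then $S_j(x)\le\pi_j^r$, and the events $\{Y_j>x\}$, $j\in J^r$, are disjoint. If $x<\tau_{J^r}$, then $S_j(x)\ge\pi_j^r$, and these events cover the space. In both cases \eqref{e:frechet} is an equality. This proves (i).

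\medskip
Conversely, suppose that there is an odd cycle with at most one chord. Label it so that the chord, if present, is $(i_a,J_k)$ with $1<a<k$. Let $Y_j=0$ for assets off the cycle. Let each $Y_{i_r}$ be uniform on $\{0,2\}$, except that $Y_{i_a}$ is uniform on $\{0,1\}$. For $r<k$, equality in \eqref{e:frechet} for $J_r$ at $x=0$ makes $\{Y_{i_r}>0\}$ and $\{Y_{i_{r+1}}>0\}$ complementary. Equality for $J_k$ at $x=1$ does the same for $i_k$ and $i_1$. This is impossible, because $k$ is odd.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{t:formula}}\label{a:necessity}

Take an odd cycle with at most one chord, labelled as in the last paragraph, and let $C=\{i_1,\dots,i_k\}$. Put $q_r=1/3$ for odd $r$ and $q_r=2/3$ for even $r$. Let $n_1=n_k=1$, and $n_r=2$ otherwise. Choose
\[
w_{i_r}=n_rq_r^\xi,\qquad c_{J_r}=|J_r|\quad(r<k),\qquad c_{J_k}=|J_k|-\tfrac12,
\]
and $c_J=1$ for all other sets. For the moment, give weight zero to the assets outside $C$. We show that $\U<k-1\le\V$.

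\emph{The sharp bound.} Take an optimal spectral measure, and apply Lemma \ref{l:gen} to the assets in $C$. This gives a generator $(U_j)_{j\in C}$ with
\[
\U=\sum_{r<k}\big(q_r^\xi\,\E U_{i_r}^\xi+q_{r+1}^\xi\,\E U_{i_{r+1}}^\xi\big).
\]
We use the inequality $\vartheta(J)\le\vartheta(J\cap C)+|J\setminus C|$. For $r<k$ it gives $\E\max\{U_{i_r},U_{i_{r+1}}\}=2$, so the events $E_r=\{U_{i_r}>0\}$ and $E_{r+1}$ are almost surely disjoint. By H\"older's inequality, the $r$-th term of the sum is at most
\[
q_r^\xi\,\P(E_r)^{1-\xi}+q_{r+1}^\xi\,\P(E_{r+1})^{1-\xi}\le1.
\]
If all the terms equal one, then $\P(E_r)=q_r$, $U_{i_r}=\mathbf 1_{E_r}/q_r$, and consecutive events are complementary. Since $k$ is odd, $U_{i_1}=U_{i_k}$. It follows that $\vartheta(J_k)\le|J_k|-1$, which violates the constraint. Hence $\U<k-1$.

\emph{The formula.} For $r<k$, assign the points $(q_r,1)$ and $(q_{r+1},1)$ to the assets $i_r$ and $i_{r+1}$ of $J_r$. In $J_k$, if there is no chord, assign $(1/2,3/4)$ to both $i_1$ and $i_k$. If there is a chord, assign $(1/3,1)$ to both of them and $(1/3,1/2)$ to $i_a$. Next, assign $(\delta,1)$ to each asset of $J_r\setminus C$, and multiply the other $p$-coordinates in $J_r$ by $1-\delta|J_r\setminus C|$. In all the remaining sets, take $p=t=1/|J|$.

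For small $\delta>0$ this choice is feasible. All the points of asset $i_r$ lie on or below the Lorenz curve $\min\{1,p/q_r'\}$, where $q_r'=(1-d\delta)q_r$. By \eqref{e:Phimax}, its value of $\Phi$ is at least $(q_r')^{1-\xi}$. Letting $\delta\to0$ gives $\V\ge\sum_rn_rq_r=k-1$.

Finally, give weight $\varepsilon$ to the assets outside $C$. By Lemma \ref{l:gen}, this raises $\U$ by at most $d\varepsilon$, and it does not lower $\V$. The strict inequality therefore persists for small positive weights. \qed

\subsection{Proof for arbitrary families}\label{a:general}

\begin{proof}[Proof of Theorem \ref{t:general}]
The first inequalities in \eqref{e:half} and \eqref{e:const} follow from Theorem \ref{t:formula}(i). Fix a feasible $(p,t)$, and choose the laws of the $U_j$ as in \eqref{e:m}. Thus $\E U_j^\xi=\Phi_j$ and $m(J)\ge c_J$. Take the $U_j$ to be independent.

\emph{Proof of \eqref{e:half}.} Let $n=|J|\ge2$, and let $s=s(x)$ be the average of $\P(U_j>x)$ over $j\in J$. Then
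\[
\P\Big(\max_{j\in J}U_j>x\Big)\ge1-(1-s)^n\ge\tfrac12\big(s+\min\{1,ns\}\big).
\]
The first step is the inequality between the arithmetic and geometric means. By concavity, the second needs checking only at $s=0$, $1/n$ and $1$. At $s=1/n$ it states that $(1-1/n)^{n-1}\le1/2$. Integrating over $x$ gives $\E\max_{j\in J}U_j\ge(1+c_J)/2$, and \eqref{e:half} follows from \eqref{e:lin}.

\emph{Proof of \eqref{e:const}.} Put $\kappa=\xi(1-\xi)$, $a=1/9$, and
\[
Y_j=\min\{(U_j-1)_+,a\},\qquad h_j=\E(U_j-1-a)_+.
\]
The convex function $\psi(u)=1+\xi(u-1)-u^\xi$ satisfies $\psi(1)=\psi'(1)=0$, and $\psi''\ge0.81\kappa$ on $[1,1+a]$. Therefore
\begin{equation}\label{e:deficit}
1-\Phi_j=\E\psi(U_j)\ge\kappa\,(0.4\,\E Y_j^2+0.09\,h_j).
\end{equation}

Call $j$ \emph{regular} if $h_j\le1/18$. For such $j$, put
\[
\eta_j=4h_j,\qquad Z_j=1-\eta_j+7\epsilon_jY_j\ge0,
\]
where the $\epsilon_j$ are independent fair signs, independent of $U$. For the other assets, put $\eta_j=1$ and $Z_j=0$. Define $H\in\mathcal H$ by
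\[
\int f\,dH=\E f(Z)+\sum_j\eta_jf(\mathbf e_j)
\]
for $1$-homogeneous $f\ge0$, where the $\mathbf e_j$ are the unit vectors.

We claim that $\vartheta_H(J)\ge m(J)$ for every $J\subseteq D$. Adding a non-regular asset to a set raises $\vartheta_H$ by exactly one, and raises $m$ by at most one. We may therefore assume that all assets of $J$ are regular. We may also assume that $|J|\ge2$, since otherwise both sides equal $|J|$. With all sums and maxima taken over $j\in J$, we have
\[
m(J)\le1+M+\sum h_j,\qquad\text{where}\quad M=\int_0^a\min\Big\{1,\sum\P(Y_j>x)\Big\}\,dx.
\]
On the one hand,
\[
\vartheta_H(J)\ge\max\E Z_j+\sum\eta_j=1+\sum\eta_j-\min\eta_j\ge1+2\sum h_j.
\]
On the other hand,
\[
\vartheta_H(J)\ge\E\max(Z_j+\eta_j)=1+7\,\E\max\epsilon_jY_j\ge1+\tfrac72\,\E\max Y_j\ge1+\tfrac72(1-e^{-1})M\ge1+2M.
\]
For the second inequality in this line, condition on $Y$ and use the identity $\E\max\{\epsilon_1y_1,\epsilon_2y_2\}=y_1/2$ for $y_1\ge y_2\ge0$. For the third, use independence and the bound $1-\prod(1-s_j)\ge(1-e^{-1})\min\{1,\sum s_j\}$ for $s_j\in[0,1]$. Averaging the two lower bounds on $\vartheta_H(J)$ proves the claim. Hence $H$ is feasible for \eqref{e:U}.

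By Jensen's inequality, $\X_w(H)\ge(\E\,b(Z))^\xi\ge\sum_jw_j\E Z_j^\xi$. The tangent inequality $u^{\xi-1}\ge1-(1-\xi)(u-1)$, multiplied by $u$, gives $\psi(u)\le(1-\xi)(u-1)^2$ for $u\ge0$. For regular $j$, it follows from this and \eqref{e:deficit} that
\[
1-\E Z_j^\xi=\xi\eta_j+\E\psi(Z_j)\le4h_j+49\,\E Y_j^2\le\frac{200}{\kappa}(1-\Phi_j).
\]
For non-regular $j$, the same bound holds because $1<18h_j\le200(1-\Phi_j)/\kappa$. Thus $W-\U\le(200/\kappa)\sum_jw_j(1-\Phi_j)$. Optimizing over $(p,t)$ completes the proof.
\end{proof}

\subsection{Proofs for a single $d$-variate constraint}\label{a:closed}

\begin{proof}[Proof of Theorem \ref{t:closed}]
By Remark \ref{r:disjoint} and Theorem \ref{t:formula}, $\U^==\U=\V$. Let
\[
\varphi(p,t)=t^\xi p^{1-\xi}+(1-t)^\xi(1-p)^{1-\xi}.
\]
For a single point, $\Phi(\{(p,t)\})=\varphi(p,\max\{p,t\})=\max_{t\le t'\le1}\varphi(p,t')$. Since $\varphi$ is continuous, $\V$ is the maximum of
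\[
\sum_jw_j\big\{t_j^\xi p_j^{1-\xi}+s_j^\xi(1-p_j)^{1-\xi}\big\}
\]
over $p\in\mathbb S_+$ and $s,t\ge0$, subject to $s_j+t_j=1$ and $\sum_jt_j\ge\vartheta$. The objective is concave and these constraints are linear. The point $p_j=1/d$, $t_j=\vartheta/d$ is feasible and lies in the relative interior of the domain. Hence $\V$ equals the minimum of the Lagrangian dual function, and this minimum is attained.

Use multipliers $y_j$ and $x\ge0$ for the constraints, and put $k_\xi=(1-\xi)\xi^\nu$. For $y>0$,
\[
\sup_{t\ge0}\{w_jt^\xi p^{1-\xi}-yt\}=k_\xi\,p\,v_jy^{-\nu}.
\]
The dual function is therefore finite exactly when $y_j>x$ for all $j$. Maximizing over $p\in\mathbb S_+$ shows that it then equals
\[
\sum_jy_j-\vartheta x+k_\xi\Big\{\sum_jv_jy_j^{-\nu}+\max_jv_j\big[(y_j-x)^{-\nu}-y_j^{-\nu}\big]\Big\}.
\]
At $x=0$ this is at least $W$. But $\U<W$, because equality in \eqref{e:lin} would force $U_j=1$ for all $j$, whereas $\vartheta>1$. So $x>0$ at the minimum. Substituting $y_j=x\eta_j$, we find that $\V$ is the minimum of
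\begin{equation}\label{e:dual}
x\Big(\sum_j\eta_j-\vartheta\Big)+k_\xi x^{-\nu}\Big(\gamma+\sum_jv_j\eta_j^{-\nu}\Big)
\end{equation}
over $x,\gamma>0$ and $\eta_j\ge g^{-1}(\gamma/v_j)$.

For fixed $x$ and $\gamma$, this expression is convex in each $\eta_j$, with unconstrained minimizer $\xi w_j/x$. The optimal $\eta_j$ thus have the form given in \eqref{e:closed}, with $\zeta=\xi/x$. Finally, $\min_{x>0}(xA+k_\xi x^{-\nu}B)=A^\xi B^{1-\xi}$ for $A,B>0$. So the expression in \eqref{e:closed} is at least $\V$ for every $(\gamma,\zeta)$, and it equals $\V$ at the minimizer of \eqref{e:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Every $\beta$ that is feasible in Lemma \ref{l:TM} satisfies $\sum_K\beta_K=\vartheta$ and $\sum_K\beta_Kw(K)=W$. Jensen's inequality gives the first bound in (i).

For the second, order the weights so that $w_1\ge\cdots\ge w_d$. For $x\in(0,\vartheta]$, put
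\[
K(x)=\{\lceil x+n\vartheta\rceil:\ n=0,1,2,\dots\}\cap D.
\]
This set is non-empty, and each asset belongs to it for a set of $x$ of length one. So the lengths $\beta_K$ of the sets $\{x:K(x)=K\}$ are feasible. For $n\ge1$, the weight of the $n$-th element of $K(x)$ is at most the average of $w_{\lceil y\rceil}$ over $y\in(x+(n-1)\vartheta,x+n\vartheta]$. Hence $w(K(x))\le w_1+W/\vartheta$, which proves (i).

For (ii), let the weights be positive integers and let $\vartheta=2$. With $f(z)=z^{1/\xi}-1-(z-1)/\xi\ge0$, Lemma \ref{l:TM} gives
\[
(\L^=)^{1/\xi}=(W/2)^{1/\xi}\Big\{2+\min_\beta\sum_K\beta_Kf\big(2w(K)/W\big)\Big\}.
\]
If $w(K)=W/2$ for some $K$, then taking $\beta_K=\beta_{D\setminus K}=1$ shows that the minimum is zero. Otherwise $|2w(K)/W-1|\ge1/W$ for every $K$, and the minimum is at least $C_\xi W^{-2}$ for some $C_\xi>0$. Computing $\L^=$ to $O(\log W)$ digits therefore decides the NP-complete problem {\sc Partition} \cite{GJ}.
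\end{proof}

\subsection{Proofs of the computational results}\label{a:comp}

\begin{proof}[Proof of Theorem \ref{t:width}]
We use the standard gluing of consistent marginals along a tree \cite{Vo}. Let $G$ be a finite set of values. For $u\in G^d$, give each node $A$ a \emph{state}. The state of a leaf $\{j\}$ records $u_j$, and the state of any other node must be a function of the states of its children.

A finite measure on $G^d$ induces, at each internal node, a non-negative array indexed by pairs of states of its children. These arrays satisfy linear consistency conditions: the distribution of the state of a node is the same whether it is computed from its own array or from that of its parent. Conversely, any consistent arrays come from a measure, as one sees by sampling from the root downwards. If each node has at most $n$ states, there are $O(dn^2)$ variables.

Let the state of $A$ include the numbers $\max_{j\in B}u_j$ for $B\in\partial A$. These are determined by the states of its children. For $J\in\J$, the value $\max_{j\in J}u_j$ is determined by the states of the children of the smallest node containing $J$. All the constraints are therefore linear in the arrays.

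\emph{Upper bound.} Let $G$ consist of $0$ and a geometric sequence with ratio $1+\varepsilon$, running from below $(\varepsilon/d)^{1/\xi}$ to above $(W/\min_jw_j)^{1/\xi}$. Maximizing $\sum_jw_j\E U_j^\xi$ over feasible $G^d$-valued generators is a linear program of polynomial size. Its value is at most $\U^=$.

For the reverse inequality, take an optimal bounded generator from Lemma \ref{l:gen}. Round all its coordinates with one independent uniform variable $T$: a value $u$ between consecutive grid points $u_-<u_+$ goes to $u_+$ if $T<(u-u_-)/(u_+-u_-)$, and to $u_-$ otherwise. This map is unbiased and non-decreasing in $u$. It therefore commutes with maxima and preserves every constraint exactly. After rounding, the $j$-th moment in the objective is at least $\E U_j^\xi/(1+\varepsilon)-\varepsilon/d$. Since $\U^=\ge W/d$, the relative loss is at most $2\varepsilon$.

\emph{Lower bound.} Take $G=\{0,1\}$, and view the vector $\beta$ of Lemma \ref{l:TM} as a measure on the indicators $u=\mathbf 1_K$; mass on the empty set has no effect. Add to the state of $A$ a rounded weight $\widehat w_A$. At a leaf, start from $w_ju_j$, and at an internal node, start from the sum of the rounded weights of the children. Round this number up to an integer power of $1+\varepsilon/d$, leaving zero unchanged. There are polynomially many possible values, and
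\[
w(K)\le\widehat w_D\le e^\varepsilon w(K).
\]
Minimizing the integral of $\widehat w_D^{1/\xi}$ is a linear program, and the $\xi$-th power of its value lies between $\L^=$ and $e^\varepsilon\L^=$. Rescaling $\varepsilon$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard}]
Let $\Gamma$ be a graph on $D$ with independence number $\alpha$. Put $c_{\{i,j\}}=2$ for each of its edges. For these constraints $\U=\U^=$, and asymptotic independence is feasible.

For any feasible generator, the set $\{j:U_j>0\}$ is almost surely independent in $\Gamma$. By H\"older's inequality,
\[
\sum_j\E U_j^\xi\le\sum_j\P(U_j>0)^{1-\xi}\le d^\xi\alpha^{1-\xi}.
\]
Let $I$ be a largest independent set. In \eqref{e:Hbeta}, take $\beta_I=1$ and $\beta_{\{j\}}=1$ for $j\notin I$. This is feasible, so
\begin{equation}\label{e:alpha}
\alpha\le\U\le d^\xi\alpha^{1-\xi}\le d^\xi\alpha.
\end{equation}
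It is NP-hard to approximate $\alpha$ within a factor $d^{1-\varepsilon}$ \cite{Zu}, which proves (i). For every small $\delta>0$, it is also NP-hard to distinguish $\alpha\ge(1-1/\sqrt2-\delta)d$ from $\alpha\le\delta d$ \cite{KMS}. By \eqref{e:alpha}, $d-\U\le(1/\sqrt2+\delta)d$ in the first case and $d-\U\ge(1-\delta^{1-\xi})d$ in the second. This proves (ii).

For (iii), add the constraints $c_{\{i,j\}}=2-1/d$ for all non-edges. Place mass $1/d$ on $I$ and on every non-edge not contained in $I$. Each asset receives total mass at most one, and we put the remainder on the singletons. The resulting measure \eqref{e:Hbeta} is feasible and has $\rho_w\ge\alpha^{1/\xi}/d$. Hence $d^{-\xi}\alpha\le\U^=\le d^\xi\alpha$, and (iii) follows from \cite{Zu}.
\end{proof}

\begin{rem}\label{r:bip}
Equality constraints are hard even on bipartite graphs. In the instance used for (i), replace each edge $\{i,j\}$ by a new asset $v$ of weight $d^{-2}$, with $\vartheta(\{i,v\})=1$ and $\vartheta(\{v,j\})=2$. The first constraint forces $U_v=U_i$, so $\U^=$ changes by at most one. Thus, unless P$=$NP, no efficiently computable analogue of \eqref{e:V} gives $\U^=$ for all strongly unimodular families.
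\end{rem}

\begin{thebibliography}{99}\small
\bibitem{ADSY} S. Agrawal, Y. Ding, A. Saberi and Y. Ye. Price of correlations in stochastic optimization. \emph{Oper. Res.} 60 (2012).
\bibitem{An} J. Ansari. Couplings with prescribed maxima: A short proof of the quasi-copula characterization. arXiv:2610.30642 (2026).
\bibitem{BFG} P. Barbe, A.-L. Foug\`eres and C. Genest. On the tail behavior of sums of dependent risks. \emph{ASTIN Bull.} 36 (2006).
\bibitem{Be} C. Berge. Balanced matrices. \emph{Math. Programming} 2 (1972).
\bibitem{CCV} M. Conforti, G. Cornu\'ejols and K. Vu\v skovi\'c. Balanced matrices. \emph{Discrete Math.} 306 (2006).
\bibitem{CR} M. Conforti and M. R. Rao. Structural properties and recognition of restricted and strongly unimodular matrices. \emph{Math. Programming} 38 (1987).
\bibitem{ELW} P. Embrechts, D. D. Lambrigger and M. V. W\"uthrich. Multivariate extremes and the aggregation of dependent risks: examples and counter-examples. \emph{Extremes} 12 (2009).
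\bibitem{Fa} M. Falk. \emph{Multivariate Extreme Value Theory and D-Norms}. Springer, 2019.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{Ha} U.-U. Haus. Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. \emph{Oper. Res. Lett.} 43 (2015).
\bibitem{JNS} A. Jan{\ss}en, S. Neblung and S. Stoev. Tail-dependence, exceedance sets, and metric embeddings. \emph{Extremes} 26 (2023).
\bibitem{KMS} S. Khot, D. Minzer and M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Ann. of Math.} 198 (2023).
\bibitem{LR} T. L. Lai and H. Robbins. Maximally dependent random variables. \emph{Proc. Natl. Acad. Sci. USA} 73 (1976).
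\bibitem{LSW} L. Lin, L. Sun and R. Wang. Optimal transport and risk measurement for order statistics. arXiv:2611.39372 (2026).
\bibitem{LP} T. Lux and A. Papapantoleon. Model-free bounds on Value-at-Risk using extreme value information and statistical distances. \emph{Insurance Math. Econom.} 86 (2019).
\bibitem{MR} G. Mainik and L. R\"uschendorf. On optimal portfolio diversification with respect to extreme risks. \emph{Finance Stoch.} 14 (2010).
\bibitem{MN} I. Meilijson and A. N\'adas. Convex majorization with an application to the length of critical paths. \emph{J. Appl. Probab.} 16 (1979).
\bibitem{NST} K. Natarajan, M. Song and C.-P. Teo. Persistency model and its applications in choice modeling. \emph{Management Sci.} 55 (2009).
\bibitem{SV} I. Sason and S. Verd\'u. Arimoto--R\'enyi conditional entropy and Bayesian $M$-ary hypothesis testing. \emph{IEEE Trans. Inform. Theory} 64 (2018).
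\bibitem{ST} M. Schlather and J. Tawn. Inequalities for the extremal coefficients of multivariate extreme value distributions. \emph{Extremes} 5 (2002).
\bibitem{SS} M. Shaked and J. G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.
\bibitem{Si} R. Sibson. Information radius. \emph{Z. Wahrsch. Verw. Gebiete} 14 (1969).
\bibitem{StS} K. Strokorb and M. Schlather. An exceptional max-stable process fully parameterized by its extremal coefficients. \emph{Bernoulli} 21 (2015).
\bibitem{Vo} N. N. Vorob'ev. Consistent families of measures and their extensions. \emph{Theory Probab. Appl.} 7 (1962).
\bibitem{YSC} R. Yuen, S. Stoev and D. Cooley. Distributionally robust inference for extreme Value-at-Risk. \emph{Insurance Math. Econom.} 92 (2020); arXiv:1902.05853.
\bibitem{Zu} D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory Comput.} 3 (2007).
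\end{thebibliography}

\end{document}
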